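# A short proof that OCA prevents the measure algebra from embedding into $\mathcal P(\mathbb N)/\mathrm{fin}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dow and Hart proved that, under the Open Colouring Axiom, the measure algebra does not embed into $\mathcal P(\mathbb N)/\mathrm{fin}$. We derive this directly from the axiom, using one colouring and one diagonalization. No lifting theorem, uniformization theorem or cardinal invariant is needed.

## 1. Introduction

The *measure algebra* is the algebra $\operatorname{Bor}(\mathbb R)$ of Borel sets modulo the Lebesgue null sets. We write $\mathbb N=\{1,2,\dots\}$, and $A\subseteq^*B$ means that $A\setminus B$ is finite. Todorčević's *Open Colouring Axiom* [9] is the following statement.

> **OCA.** Let $X$ be a separable metrizable space and let $K\subseteq[X]^2$ be open, meaning that $\{(x,y):\{x,y\}\in K\}$ is open in $X^2$. Then either there is an uncountable $H\subseteq X$ with $[H]^2\subseteq K$, or $X=\bigcup_{n<\omega}X_n$ with $[X_n]^2\cap K=\emptyset$ for all $n$.

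**Theorem** (Dow and Hart [3]). *OCA implies that the measure algebra cannot be embedded into the Boolean algebra $\mathcal P(\mathbb N)/\mathrm{fin}$.*

An extra axiom is necessary, since under the Continuum Hypothesis an embedding exists by Parovičenko's theorem [7].

**Previous work.** The proof in [3] turns a given embedding into one with an "exact and complete" lifting, and shows in ZFC that no such lifting exists. The first part imports three consequences of OCA:

1. the triviality of homomorphisms of $\mathcal P(\mathbb N)/\mathrm{fin}$ on all but countably many members of a neat almost disjoint family, from [2];
2. the equality $\mathfrak b=\aleph_2$;
3. the uniformization theorem for coherent families of functions on $P_{\aleph_1}$-ideals.

It then uses (2) and (3) twice, first to extend (1) to embeddings of $\mathcal P(\mathbb N)$, and then to glue the resulting partial liftings.

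Hart's exposition [5] follows the same plan. Selim [8] observed that the same argument applies to all Maharam algebras. The lifting theory behind (1) was developed by Farah [4] and streamlined by De Bondt, Farah and Vignati [1]. I know of no earlier proof of the Theorem that avoids this theory.

**What is new.** We prove the Theorem from the statement of OCA alone. We use none of (1)–(3), and we never construct a well-behaved lifting. The new ingredient is a family of pairs of open sets indexed by sequences of intervals. For this family, the work of the lifting theory is done by a walk along a finite row of intervals (Step 2 below).

Three ideas are borrowed. Step 1 uses the standard colouring for gaps (cf. [9]), with the pigeonhole argument familiar from Luzin's gap [6]. Working along branches of a tree, so that compatibility becomes an open condition, is an idea of Veličković [10]. Deleting one small interval for each integer, and then choosing integers from the image of what remains, comes from [3, Proposition 2.1].

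## 2. The proof

Assume OCA and suppose that there is an embedding. For each Borel set $a$, choose a set $\Phi(a)\subseteq\mathbb N$ representing the image of its class. We use only the following properties.

- **(i)** If $a\subseteq b\cup c$, then $\Phi(a)\subseteq^*\Phi(b)\cup\Phi(c)$. In particular, $\Phi$ is monotone modulo finite sets.
- **(ii)** If $a\cap b=\emptyset$, then $\Phi(a)\cap\Phi(b)$ is finite.
- **(iii)** If $a$ has positive measure, then $\Phi(a)$ is infinite.

We shall find Borel sets $F\subseteq a_r\cup b_r$ that violate (i).

### The sets $a_r$ and $b_r$

For $k\in\mathbb N$, *row $k$* is the following finite list of closed intervals:
$$
[0,0],\quad [0,3^{-k}],\quad [3^{-k},2\cdot 3^{-k}],\quad\dots,\quad[1-3^{-k},1],\quad[1,1].
$$
Let $\Sigma$ be the countable set of intervals that occur in some row, and call its elements *letters*. Two letters are *neighbours* if they are consecutive in some row. Neighbours are distinct, and they intersect.

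Consider two sequences of letters, finite or infinite, neither of which extends the other. Call them *near* if their letters at the first place where they differ are neighbours, and *far* otherwise. A sequence is neither near nor far from its own initial segments.

Let $T=\Sigma^{<\omega}$. Since $T$ is countably infinite, we may identify $\mathbb R\setminus\mathbb Z$, with its topology and measure, with $T\times(0,1)$. For $r\in\Sigma^\omega$ define open subsets of $T\times(0,1)$ by
$$
\begin{aligned}
a_r&=\{(r{\restriction}n,\,x): n<\omega,\ x<\min r(n)\},\\
b_r&=\{(r{\restriction}n,\,x): n<\omega,\ x>\max r(n)\}\ \cup\ \{(t,x): t\text{ is far from }r\}.
\end{aligned}
$$
Thus, in the copy of $(0,1)$ at the node $r{\restriction}n$, the set $a_r$ is the part to the left of the interval $r(n)$, and $b_r$ is the part to its right. We have
$$
a_r\cap b_s=\emptyset\quad\text{whenever $r$ and $s$ are equal or near.}\tag{$*$}
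$$
Indeed, in this case no $r{\restriction}n$ is far from $s$. So a common point $(r{\restriction}n,x)$ would satisfy $r{\restriction}n=s{\restriction}n$ and $\max s(n)<x<\min r(n)$. But then $r(n)$ and $s(n)$ are equal or neighbours, so they intersect, a contradiction.

Put $A_r=\Phi(a_r)$ and $B_r=\Phi(b_r)\setminus A_r$. Then $A_r\cap B_r=\emptyset$. By $(*)$ and (ii), $B_r$ differs from $\Phi(b_r)$ by a finite set.

### Step 1. The colouring

*There are sets $X_n\subseteq\Sigma^\omega$, for $n<\omega$, such that every $r\in\Sigma^\omega$ lies in $X_n$ for infinitely many $n$, and $A_r\cap B_s=\emptyset$ whenever $r,s\in X_n$ are near.*

*Proof.* Give $\Sigma^\omega$ the separable metrizable topology induced by the injection
$$
r\mapsto(r,A_r,B_r)\in\Sigma^\omega\times2^{\mathbb N}\times2^{\mathbb N},
$$
where $\Sigma$ is discrete. Let $\{r,s\}\in K$ if and only if
$$
r\text{ and }s\text{ are near}\quad\text{and}\quad(A_r\cap B_s)\cup(A_s\cap B_r)\ne\emptyset .
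$$
Membership in $K$ is witnessed by finitely many coordinates, so $K$ is open.

Suppose that $H$ is uncountable and $[H]^2\subseteq K$. The set $a=\bigcup_{r\in H}a_r$ is open, hence Borel. By $(*)$, it is disjoint from $b_r$ for every $r\in H$. Let $C=\Phi(a)$. By (i) and (ii), the sets $A_r\setminus C$ and $B_r\cap C$ are finite for every $r\in H$. So there are distinct $r,s\in H$ with
$$
A_r\setminus C=A_s\setminus C\quad\text{and}\quad B_r\cap C=B_s\cap C .
$$
A point of $A_r\cap B_s$ outside $C$ would lie in $A_s\cap B_s$, and one inside $C$ would lie in $A_r\cap B_r$. Hence $A_r\cap B_s=\emptyset$, and symmetrically $A_s\cap B_r=\emptyset$. This contradicts $\{r,s\}\in K$.

By OCA, $\Sigma^\omega$ is therefore covered by countably many sets containing no pair from $K$. List them so that each appears infinitely often. $\square$

### Step 2. Walking along a row

*For each $t\in T$ there are a cofinite subset $D_t$ of $\Phi(\{t\}\times(0,1))$ and letters $I_{t,k}$, for $k\in D_t$, such that:*

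- **(a)** *if $r\in X_{|t|}$ extends $t^\frown I_{t,k}$, then $k\notin A_r\cup B_r$;*
- **(b)** *no two of the letters $I_{t,k}$, $k\in D_t$, are neighbours, and their union has measure at most $1/2$.*

*Proof.* Let $E=\Phi(\{t\}\times(0,1))$. Suppose first that, for $I=[0,0]$ or for $I=[1,1]$, no element of $X_{|t|}$ extends $t^\frown I$. Take $D_t=E$ and $I_{t,k}=I$ for all $k$. Then (a) is vacuous and (b) is clear.

Otherwise, choose $u,v\in X_{|t|}$ extending $t^\frown[0,0]$ and $t^\frown[1,1]$ respectively. Both $b_u$ and $a_v$ contain $\{t\}\times(0,1)$. So $D_t=E\cap B_u\cap A_v$ is cofinite in $E$, by (i).

Fix $k\in D_t$. Call $I$ an *$A$-letter* if $k\in A_r$ for some $r\in X_{|t|}$ extending $t^\frown I$. Define *$B$-letters* likewise, using $B_r$. Then $[0,0]$ is a $B$-letter and $[1,1]$ is an $A$-letter. By Step 1, an $A$-letter and a $B$-letter are never neighbours. In particular, the next-to-last letter of row $k$ is not a $B$-letter.

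Let $I_{t,k}$ be the first letter of row $k$ that is not a $B$-letter. It is at neither end of the row. Its predecessor is a $B$-letter, so it is not an $A$-letter either. This proves (a).

The interval $I_{t,k}$ has length $3^{-k}$. Letters of different positive lengths are not neighbours, and $\sum_{k\ge1}3^{-k}=1/2$. This proves (b). $\square$

### Step 3. The diagonalization

Let $S\subseteq T$ be the tree, rooted at the empty sequence, in which the immediate successors of a node $t$ are the sequences $t^\frown I_{t,k}$ for $k\in D_t$. Define the Borel set
$$
F=\bigcup_{t\in S}\ \{t\}\times\Bigl((0,1)\setminus\bigcup_{k\in D_t}I_{t,k}\Bigr).
$$
For each $t\in S$, the set $F\cap(\{t\}\times(0,1))$ has positive measure by (b). Hence $\Phi(F)\cap D_t$ is infinite, by (iii) and (i).

Build a branch $r$ of $S$ recursively. Given $t=r{\restriction}n\in S$, choose
$$
k_n\in\Phi(F)\cap D_t\ \text{ with }\ k_n>n,\qquad\text{and put }\ r(n)=I_{t,k_n}.
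$$

We claim that $F\subseteq a_r\cup b_r$. Let $(t,x)\in F$.

- If $t=r{\restriction}n$ for some $n$, then $x$ is outside the interval $r(n)$. So $(t,x)\in a_r\cup b_r$.
- Otherwise, let $n$ be the first place where $t$ and $r$ differ. Both $t(n)$ and $r(n)$ have the form $I_{r\restriction n,\,k}$, so by (b) they are not neighbours. Thus $t$ is far from $r$, and $(t,x)\in b_r$.

By (i), it follows that $\Phi(F)\setminus(A_r\cup B_r)$ is finite. But by (a), this set contains $k_n$ for each of the infinitely many $n$ with $r\in X_n$. Since $k_n>n$, it is infinite. This contradiction proves the Theorem. $\blacksquare$

## 3. Remark

The proof shows that, under OCA, no map $\Phi\colon\operatorname{Bor}(\mathbb R)\to\mathcal P(\mathbb N)$ satisfies (i)–(iii). It does not use that the unit is preserved, or that null sets have finite images. So OCA implies that $\operatorname{Bor}(\mathbb R)/\mathcal I$ does not embed into $\mathcal P(\mathbb N)/\mathrm{fin}$ for any ideal $\mathcal I$ consisting of null sets. This includes the algebra $\operatorname{Bor}(\mathbb R)$ itself.

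## References

[1] B. De Bondt, I. Farah and A. Vignati, *Trivial isomorphisms between reduced products*, arXiv:2307.06731.

[2] A. Dow and K. P. Hart, *$\omega^{\ast}$ has (almost) no continuous images*, Israel J. Math. 109 (1999), 29–39.

[3] A. Dow and K. P. Hart, *The measure algebra does not always embed*, Fund. Math. 163 (2000), 163–176; arXiv:math/9905016.

[4] I. Farah, *Analytic quotients: theory of liftings for quotients over analytic ideals on the integers*, Mem. Amer. Math. Soc. 148 (2000), no. 702.

[5] K. P. Hart, *An algebraic and logical approach to continuous images*, arXiv:math/0203065.

[6] N. N. Luzin, *On subsets of the series of natural numbers* (Russian), Izv. Akad. Nauk SSSR Ser. Mat. 11 (1947), 403–410.

[7] I. I. Parovičenko, *A universal bicompact of weight $\aleph$*, Soviet Math. Dokl. 4 (1963), 592–595.

[8] O. Selim, *On submeasures on Boolean algebras*, arXiv:1212.6822.

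[9] S. Todorčević, *Partition problems in topology*, Contemp. Math. 84, Amer. Math. Soc., 1989.

[10] B. Veličković, *OCA and automorphisms of $\mathcal P(\omega)/\mathrm{fin}$*, Topology Appl. 49 (1993), 1–13.
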